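\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\tin}{t_{\rm in}}
\newcommand{\tend}{t_{\rm end}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Scaling limit and extinction of the oscillations\\
in the bi-monomeric Becker--D\"oring system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}
The bi-monomeric Becker--D\"oring system models the oscillations observed during
the depolymerisation of prion fibrils. For size-independent rates and a small
number $\ep$ of clusters per unit mass, we prove the four-phase damping scenario
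predicted by Doumic, Fellner, Mezache and Vel\'azquez. In a moving frame, the size
distribution converges to the solution of a diffusion equation with a mass
constraint. We find the lifetime and the number of the oscillations, with their
exact constants, and an averaged equation for their extinction, whose damping is
positive at every amplitude.

\bigskip
\noindent{\bf AMS Class. No.} 34C29, 34E13, 35K20, 60J27, 92C45

\section*{Introduction}

Depolymerisation experiments on prion fibrils show oscillations which last for many
periods before they fade. To explain them, Doumic, Fellner, Mezache and Rezaei
\cite{DFMR} proposed a variant of the Becker--D\"oring equations \cite{BCP} with two
kinds of monomers:
\[
\mathcal V+\mathcal W\xrightarrow{k}2\mathcal W,\qquad
\mathcal W+\mathcal C_j\xrightarrow{a}\mathcal C_{j+1},\qquad
\mathcal C_{j+1}+\mathcal V\xrightarrow{b}\mathcal C_j+2\mathcal V .
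\]
When the rates do not depend on the size, the concentrations obey
\begin{equation}\label{eq:orig}
\left\{\begin{array}{l}
v'=-kvw+bv\sum_{j\ge2}c_j,\qquad w'=kvw-aw\sum_{j\ge1}c_j,\\[2mm]
c_j'=I_{j-1}-I_j,\qquad I_j=awc_j-bvc_{j+1}\quad(j\ge1),\qquad I_0=0 .
\end{array}\right.
\end{equation}
Here $c_j$ is the concentration of clusters of size $j$. The number of clusters
$\ep=\sum c_j$ is conserved, and so is the mass $v+w+\sum jc_j$, which we
normalise to $1$. If $c_1$ is neglected, $(v,w)$ solves a Lotka--Volterra system.
For $a=b=k=1$ its energy is $E=v+w-2\ep-\ep\log(vw/\ep^2)$. All the damping is
therefore due to the smallest clusters.

Doumic, Fellner, Mezache and Vel\'azquez \cite{DFMV} studied the regime $\ep\ll1$,
in which the oscillations are long-lived, and distinguished four phases. In the
first, $E$ is of order one and the sizes spread, with a half-Gaussian profile, up
to order $1/\ep$. In the second, $E$ falls to order $\ep$. In the third, a layer of
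small clusters brings $E$ down to order $\ep^2$. In the fourth, a parabolic equation
drives the sizes to equilibrium. This description rests on asymptotic
approximations and numerical simulations. To our knowledge it has not been proved
for the full system. One difficulty is that errors must be controlled over some
$\ep^{-1}\log(1/\ep)$ cycles, many of which displace the distribution by as much as
its width. Another is that the damping depends on the single concentration $c_1$,
which a weak limit does not see.

\medskip

We prove this scenario for all $a,b,k>0$, down to energies $\ep^{2-\eta}$ with
$\eta>0$ arbitrary. For instance, if $a=b=k=1$ and the clusters are initially small,
the energy reaches the value $\ep$
\[
\text{at time }\ \frac{\pi+o(1)}{4\,\ep^{3}},\qquad
\text{after }\ \frac{\pi+o(1)}{2\,\ep}\log\frac1\ep\ \text{ oscillations.}
\]
A single limit problem covers all four phases. It is a reflected diffusion whose
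mean may not exceed the total mass, and the oscillations die when this constraint
becomes active.

Continuum limits of cluster equations by compactness go back at least to
\cite{CGPV}. For a prion proliferation model, the mass balance is kept as a
constraint on the limit, and the boundary term is read from it, in \cite{DGL}; we
use the same device. A quasi-stationary layer of small clusters is analysed in
\cite{DHY}; ours is periodic in time. The equation of the last phase is the critical
case of the McKean--Vlasov equation studied, with its long-time behaviour, in
\cite{BHJ}.

\medskip

Section~\ref{sec:basic} rescales the system and represents it by a random walk.
The results are stated in Section~\ref{sec:main}. Section~\ref{sec:apriori} contains
the compactness argument, and Section~\ref{sec:layer} the analysis of the small
clusters, which completes the proofs. Section~\ref{sec:disc} returns to the original
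variables. Three auxiliary lemmas are proved in the Appendix.

\section{Elementary properties of the system}\label{sec:basic}

Set $\alpha=a/k$, $\beta=b/k$, $L=1/\ep$, $v=\alpha\ep V$, $w=\beta\ep W$ and
$c_j=\ep p_j$, and multiply time by $ab\ep/k$. System \eqref{eq:orig} becomes
\begin{equation}\label{eq:sys}
\left\{\begin{array}{l}
\alpha V'=V(1-p_1-W),\qquad \beta W'=W(V-1),\\[1mm]
p_1'=-Wp_1+Vp_2,\\[1mm]
p_j'=Wp_{j-1}-(V+W)p_j+Vp_{j+1}\qquad(j\ge2),
\end{array}\right.
\end{equation}
with $\sum p_j=1$ and $\alpha V+\beta W+\sum jp_j=L$. Let $V(0),W(0)>0$ and let
$p(0)$ be a probability with finite second moment. The Cauchy--Lipschitz theorem and
the conservation laws give a unique global nonnegative solution; see also
\cite{DFMR}. We introduce
\begin{gather*}
H=\alpha(V-1-\log V)+\beta(W-1-\log W),\qquad R=1+H,\\
Z=-\alpha\log V-\beta\log W,\qquad \Theta=\beta\log W-\alpha\log V,\\
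B=\int_0^tp_1,\qquad \Lambda=\int_0^tVp_1,\qquad
D=\int_0^t(W-V),\qquad A=\int_0^t(V+W).
\end{gather*}
Thus $E=\ep H$. The symbol $\Delta$ denotes the increment over the time interval
under consideration. The positive constants $c,C$ never depend on $L$.
Differentiation gives
\begin{equation}\label{eq:incr}
\Delta H=\Delta B-\Delta\Lambda,\qquad \Delta D=\Delta Z-\Delta B,\qquad
\Delta A=2\Delta t+\Delta\Theta-\Delta B,
\end{equation}
and the definitions give
\begin{equation}\label{eq:size}
\begin{gathered}
Z=H+\alpha+\beta-\alpha V-\beta W,\qquad Z\ge-C\log(2R),\\
V+W+|\log V|+|\log W|\le CR .
\end{gathered}
\end{equation}

Once $V$ and $W$ are known, the equations for $p$ are linear. Let $\xi$ be the
difference of two independent Poisson processes with intensities $W(t)$ and $V(t)$.
Then $M=\xi-D$ is a martingale with variance $A$, and
$\E\sup|\Delta M|^4\le C(1+\Delta A)^2$ on every interval. Let $X(0)$ have law
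$p(0)$ and be independent of $\xi$. The reflected walk
\begin{equation}\label{eq:X}
X(t)=\max\Big\{X(0)+\xi(t),\ 1+\sup_{s\le t}\big(\xi(t)-\xi(s)\big)\Big\}
\end{equation}
has law $p(t)$. We stress that $V,W,H,Z,B,\Lambda$ are deterministic. Conservation
of mass reads
\begin{equation}\label{eq:mass}
\E\,(X-Z)=L-H-\alpha-\beta .
\end{equation}
Put $S_j=p_1+\dots+p_j$, $S_0=0$ and
$\zeta=\sup_{s\le r\le t}(\xi(s)-\xi(r))$. The number of downward jumps suppressed
during $[s,t]$ is $(\zeta+1-X(s))_+$, and its mean is $\Delta\Lambda$. Hence
\begin{equation}\label{eq:loc}
\Lambda(t)-\Lambda(s)=\E\sum_{j=1}^{\zeta}S_j(s).
\end{equation}

The sequence $S$ solves
\begin{equation}\label{eq:lin}
\varphi_j'=W(\varphi_{j-1}-\varphi_j)+V(\varphi_{j+1}-\varphi_j),\qquad j\ge1 .
\end{equation}
The \emph{backward walk} $J(u)$ from $(t,j)$ starts at $j$, jumps down at rate
$W(t-u)$ and jumps up at rate $V(t-u)$. Let $\vartheta$ be its hitting time of $0$.
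For every bounded solution of \eqref{eq:lin}, the process $\varphi_{J(u)}(t-u)$,
stopped at $\vartheta$, is a martingale.

An \emph{oscillation time} is a time at which $W=1<V$, so that $W$ crosses $1$
upwards. We write $N(t)$ for the number of such times in $(0,t]$. The following
description of one large cycle is proved in Appendix~\ref{app:cycle}.

\begin{lemma}\label{lem:cycle}
There are $H_*\ge4$ and $C$, depending only on $\alpha,\beta$, with the following
property. Suppose $V(s),W(s)\ge1$ and $h=H(s)\ge H_*$. Then there is a first
oscillation time $s^+>s$, and
\[
|s^+-s-h|+\sup_{[s,s^+]}|H-h|\le C\sqrt h\le \frac h2,\qquad
B(s^+)-B(s)\le \frac{Cq}{\sqrt h}\le1,
\]
where $q=\E\exp\big(-(X(s)-1)/\sqrt h\,\big)\le1$.
\end{lemma}

\section{Main results}\label{sec:main}

\subsection{Initial data and limit problem}

We let $L\to\infty$ and assume throughout that
\begin{equation}\label{as:data}
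\begin{gathered}
V(0),W(0)\ge1,\qquad \E X(0)^2\le CL^2,\\
X(0)/L\to Y_0\ \text{ in law},\qquad \E Y_0<1 .
\end{gathered}
\end{equation}
The last condition says that the monomers initially carry a positive fraction of
the mass. It gives $H(0)/L\to1-\E Y_0>0$.

Let $\cM$ be a Brownian motion with variance $2\tau$, independent of $Y_0$. A
\emph{drift} is a deterministic, continuous, nondecreasing function $\cB$ with
$\cB(0)=0$. It defines the reflected process
\[
Y=Y_0+\cM-\cB+\ell\ge0,
\]
where $\ell$ is continuous and nondecreasing, $\ell(0)=0$ and $\int Y\ud\ell=0$.

\begin{definition}
A drift is admissible on $[0,T]$ if $e(\tau)=1-\E Y(\tau)$ satisfies $e\ge0$ on
$[0,T]$ and $\int_0^Te\ud\cB=0$.
\end{definition}

Define $\tau_*>0$ and $\rho_*>0$ by
\[
\E|Y_0+\cM(\tau_*)|=1,\qquad
\rho_*=\frac1{\sqrt{\pi\tau_*}}\,\E\exp\Big(-\frac{Y_0^2}{4\tau_*}\Big).
\]

\begin{lemma}\label{lem:limit}
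There is at most one admissible drift on $[0,T]$. If a drift is admissible on
$[0,\infty)$ and $e=0$ on $[\tau_*,\infty)$, then the law of $Y(\tau)$ converges to
$\exp(-x)\ud x$ as $\tau\to\infty$.
\end{lemma}

\subsection{The damping function}

For $h>0$, let $(V,W)$ solve the first line of \eqref{eq:sys} with $p_1$ replaced by
$0$ and with energy $H=h$. This solution is periodic. Its period $P(h)$ is
continuous and tends to $P_0=2\pi\sqrt{\alpha\beta}$ as $h\to0$. We denote the mean
over a period by $\langle\cdot\rangle$. Define $z$ and $\gamma$ by
\[
z+\frac1z=2+\frac{\mathrm i}{\sqrt{\alpha\beta}},\quad |z|<1,\qquad
\gamma=\operatorname{Re}\Big[(1-z)\big(1-\mathrm i\sqrt{\beta/\alpha}\,\big)\Big].
\]
Since $\operatorname{Re}z<1$ and $\operatorname{Im}z<0$, we have $\gamma>0$.

\begin{lemma}\label{lem:G}
With these coefficients, \eqref{eq:lin} has exactly one solution $u$ with $u_0=0$
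and $\sup_{j,t}|u_j(t)-j|<\infty$, on $\R$ or on any half-line $(-\infty,t]$. The
same holds for $h=0$, with $u_j=j$. The solution is periodic, and
\[
G(h)=\big\langle (V-1)u_1\big\rangle
\]
is continuous on $(0,\infty)$. Moreover $0<G(h)\le C(1+h)$, and
$G(h)\sim\gamma h$ as $h\to0$.
\end{lemma}

Lemmas~\ref{lem:limit} and \ref{lem:G} are proved in Appendices~\ref{app:limit}
and \ref{app:G}.

\subsection{Convergence statements}

\begin{theorem}\label{th:limit}
Assume \eqref{as:data}. There is a unique admissible drift $\cB$ on $[0,\infty)$.
Whenever $L\to\infty$ and $t/L^2\to\tau<\infty$,
\[
\frac{H(t)}L\to e(\tau),\qquad \frac{X(t)-Z(t)}L\to Y(\tau)\ \text{ in law.}
\]
The function $e$ is positive on $[0,\tau_*)$ and vanishes on $[\tau_*,\infty)$. For
$\tau>0$, $Y(\tau)$ has a continuous density $f(\tau,x)$ on $[0,\infty)$, which is a
weak solution of
\begin{equation}\label{eq:pde}
\begin{gathered}
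\partial_\tau f=\partial_x(\partial_xf+\lambda f),\qquad
(\partial_xf+\lambda f)|_{x=0}=0,\\
\lambda(\tau)=\cB'(\tau)=f(\tau,0)\,\mathbf 1_{\tau>\tau_*}.
\end{gathered}
\end{equation}
As $\tau\to\infty$, $f(\tau,x)\ud x$ converges weakly to $\exp(-x)\ud x$.
\end{theorem}

The energy crosses many scales near $\tau_*$. For $-1<\theta<1$, let $t_\theta$ be
the first time at which $H=L^\theta$, that is, $E=\ep^{1-\theta}$.

\begin{theorem}\label{th:osc}
Assume \eqref{as:data} and fix $\theta\in(-1,1)$. As $L\to\infty$ we have
$t_\theta/L^2\to\tau_*$, and the following holds.
\begin{itemize}
\item[i)] If $\theta\ge0$, then
$N(t_\theta)\sim\dfrac{1-\theta}{\rho_*}\,L\log L$.
\item[ii)] The function $\sigma\mapsto H(t_0+\sigma L)$ converges, locally uniformly
on $\R$, to the solution of
\[
\mathfrak h'=-\rho_*\,G(\mathfrak h),\qquad \mathfrak h(0)=1 .
\]
\item[iii)] If $\theta<0$, then
\[
t_\theta-t_0\sim\frac{|\theta|}{\gamma\rho_*}\,L\log L,\qquad
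N(t_\theta)\sim\Big(1+\frac{|\theta|}{\gamma P_0}\Big)\frac{L\log L}{\rho_*}.
\]
For every $T>\tau_*$ and all large $L$, $H\le2L^\theta$ on $[t_\theta,TL^2]$.
\end{itemize}
\end{theorem}

\section{A priori estimates and compactness}\label{sec:apriori}

Set $s_0=0$, and $s_{i+1}=s_i^+$ as long as $H(s_i)\ge H_*$. We call $[s_i,s_{i+1}]$
a \emph{cycle} of energy $H(s_i)$. Let $t^\flat$ be the first $s_i$ with
$H(s_i)<H_*$, or $\infty$ if there is none. Fix $T>\tau_*+1$ and put
\[
\bar t=\min\Big\{TL^2,\ \inf\{t\ge t^\flat:H(t)=2H_*\}\Big\}.
\]
We shall see in the end that $\bar t=TL^2$.

\begin{lemma}\label{lem:comp}
For large $L$ and $0\le s\le t\le\bar t$,
\begin{equation}\label{eq:almost}
H(t)\le H(s)+CL^{4/5}.
\end{equation}
Every sequence $L\to\infty$ has a subsequence with the following properties. First,
$\bar t/L^2\to\bar\tau\in[\tau_*,T]$. Next, there is an admissible drift $\cB$ on
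$[0,\bar\tau]$, H\"older continuous of order $1/2$, such that
\[
B(t)/L\to\cB(\tau),\quad H(t)/L\to e(\tau),\quad
(X(t)-Z(t))/L\to Y(\tau)\ \text{in law}
\]
whenever $t\le\bar t$ and $t/L^2\to\tau$. Finally, $\cB=0$ on $[0,\tau_*]$ and $e=0$
on $[\tau_*,\bar\tau]$.
\end{lemma}

\begin{proof}
Consider a subinterval of $[0,\bar t]$ on which $H\ge2L^{4/5}$. By
Lemma~\ref{lem:cycle} it is covered by at most $CL^{6/5}$ cycles, each of which adds
at most $CL^{-2/5}$ to $B$. Thus
\begin{equation}\label{eq:Bsmall}
\Delta B\le CL^{4/5}\quad\text{on every such interval.}
\end{equation}
Since $\Delta H\le\Delta B$, this proves \eqref{eq:almost}. In particular $H\le CL$
and $\Delta A\le2\Delta t+CL$.

Let $Q=M-B$ and
\[
\hat Y(t)=\max\Big\{X(0)+Q(t),\ \sup_{s\le t}\big(Q(t)-Q(s)\big)\Big\}.
\]
We have $\xi=Q+Z-Z(0)$, so \eqref{eq:X} becomes
\[
X(t)-Z(t)=\max\Big\{X(0)-Z(0)+Q(t),\ \sup_{s\le t}\big(1-Z(s)+Q(t)-Q(s)\big)\Big\}.
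\]
This is at most $\hat Y(t)+C\log L$. For a lower bound, let $s^-$ be the start of
the cycle containing $s$ if $s<t^\flat$, and $s^-=s$ otherwise. Then $Z(s^-)\le C$
and $B(s)-B(s^-)\le1$. Replacing $s$ by $s^-$ in the supremum, we find
\[
\sup_{t\le\bar t}|X-Z-\hat Y|\le C\log L+\sup_{s\le\bar t}|M(s)-M(s^-)| .
\]
The fourth moment of the last term is at most $C\sum_iH(s_i)^2\le CL^3$. So
\eqref{eq:mass} gives
\begin{equation}\label{eq:hatY}
\E\sup_{t\le\bar t}|X-Z-\hat Y|\le CL^{3/4},\qquad \E\hat Y=L-H+O(L^{3/4}).
\end{equation}
Also $\hat Y\le X(0)+2\sup|M|$, whence $\E\sup\hat Y^2\le CL^2$.

We now bound the increments of $B$. On $[s,t]$,
\[
\hat Y(t)\le(\hat Y(s)-\Delta B)_++2\sup_{[s,t]}|M-M(s)|.
\]
Together with \eqref{eq:almost} and \eqref{eq:hatY}, this yields
\[
\E\min\{\hat Y(s),\Delta B\}\le C\sqrt{t-s}+CL^{4/5}.
\]
If $H(s)\le L/2$, the first two moments of $\hat Y(s)$ give
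$\PP(\hat Y(s)\ge L/6)\ge c$, so the left side is at least
$c\min\{L/6,\Delta B\}$. If $H(s)>L/2$, we use \eqref{eq:Bsmall} until $H$ reaches
$L/2$ and apply this argument from then on. After cutting $[s,t]$ into a bounded
number of pieces, we obtain in all cases
\[
B(t)-B(s)\le C\sqrt{t-s}+CL^{4/5}.
\]

Along a subsequence, $\bar t/L^2\to\bar\tau$ and $B(L^2\tau\wedge\bar t)/L$
converges uniformly to a H\"older continuous drift. Moreover $A(t)=2t+O(L)$. By the
martingale central limit theorem \cite[Ch.~7]{EK}, $M(L^2\tau\wedge\bar t)/L$
converges in law to $\cM(\tau\wedge\bar\tau)$. The formula defining $\hat Y$ is
continuous for the uniform norm, so \eqref{eq:hatY} and the second moment bound give
the three limits.

It follows that $e\ge0$. By \eqref{eq:Bsmall}, $\cB$ is constant on every interval
where $e>0$, so it is admissible. Until $e$ first vanishes, we therefore have
$\cB=0$ and $e(\tau)=1-\E|Y_0+\cM(\tau)|$. Either $\bar\tau=T$ or $e(\bar\tau)=0$,
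so $\bar\tau\ge\tau_*$. Finally \eqref{eq:almost} gives $e=0$ on
$[\tau_*,\bar\tau]$.
\end{proof}

\section{Boundary layer and loss of energy}\label{sec:layer}

We work along a subsequence given by Lemma~\ref{lem:comp}. We extend $\cB$ by a
constant after $\bar\tau$, and set $F(\tau,x)=\PP(Y(\tau)\le x)$. The estimates at
small sizes rest on the inequality
\begin{equation}\label{eq:P}
(B+\Lambda)(t)-(B+\Lambda)(s)\le R(t)+K\,\frac{t-s}L .
\end{equation}
We first show that \eqref{eq:P} controls the backward walk, and then that it
propagates in time.

\begin{lemma}\label{lem:exit}
There are $c_0,C>0$, depending only on $\alpha,\beta$, with the following property.
Let $K\ge1$, $R=R(t)\le n$ with $n$ an integer, $n^2\le U\le t$ and
$K^2U\le c_0L^2$. Suppose that \eqref{eq:P} holds for $t-U\le s\le t$. Let $J$ be
the backward walk from $(t,j)$, $1\le j\le n$, and let $\cT$ be the minimum of $U$
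and its hitting time of $\{0,n\}$. Then
\[
\PP(\cT=U)\le\frac{Cn(j+R)}U,\qquad
\big|n\PP(J(\cT)=n)-j\big|\le CR+C\Big(\frac{Kn}L+\frac{n^2}U\Big)j .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:P}, $R(t-u)\le2R+Ku/L$. On $[t-u,t]$, \eqref{eq:incr} and
\eqref{eq:size} then give
\[
|\Delta D|+|\Delta A-2u|\le C(R+Ku/L).
\]
The process $J(u)-j+\Delta D$ is a martingale with bracket $\Delta A$. By optional
stopping and $J(\cT)^2\le nJ(\cT)$,
\begin{gather*}
|\E J(\cT)-j|\le C(R+K\E\cT/L),\\
2\E\cT\le3n\E J(\cT)+3j^2+CR^2+C\big(K/L+K^2U/L^2\big)\E\cT .
\end{gather*}
Insert the first inequality into the second. Since $Kn/L\le\sqrt{c_0}$, the terms in
$\E\cT$ on the right are absorbed if $c_0$ is small. Hence $\E\cT\le Cn(j+R)$. The
first claim is now Markov's inequality. The second follows from
$0\le\E J(\cT)-n\PP(J(\cT)=n)\le n\PP(\cT=U)$.
\end{proof}

\begin{lemma}\label{lem:bdry}
There are a constant $K$ and times $\tin$, with $\tin/L^2\to\tau_0<\tau_*$, such
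that the following holds for large $L$ and $\tin\le s\le t\le\bar t$.
\begin{itemize}
\item[i)] Inequality \eqref{eq:P} holds, and
\[
S_j(t)\le C\,\frac{j+R(t)}L,\qquad
\Delta(B+\Lambda)\le C\,\frac{t-s+R(t)^2}L .
\]
If $R(s)/2\le R\le2R(s)$ on $[s,t]$, then
$\Delta B\le C\,\dfrac{t-s+R(s)}{L\sqrt{R(s)}}$.
\item[ii)] The drift $\cB$ is Lipschitz, $\partial_xF$ is continuous on
$\{\tau>0,\ x\ge0\}$, and $\rho(\tau)=\partial_xF(\tau,0)$ is positive, with
$\rho(\tau_*)=\rho_*$.
\item[iii)] If $R(t)=o(L)$ and $j_L=o(L)$, then uniformly for $j\le j_L$,
\[
LS_j(t)=\big(\rho(t/L^2)+o(1)\big)j+O(R(t)).
\]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Choice of the parameters.} For $\tau\ge\tau_*/2$, the H\"older bound on $\cB$
and time reversal give
\[
F(\tau,x)\le\omega_0(x):=
\PP\big(\cM(u)\le x+C\sqrt u\ \text{ for all }u\le\tau_*/2\big).
\]
By the law of the iterated logarithm, $\omega_0(x)\to0$ as $x\to0$. Let $K_0\ge1$ be
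a Lipschitz constant of $e$ on $[\tau_*/2,\tau_*]$. For a small $\delta>0$ put
\[
n=\lfloor\delta L\rfloor,\qquad \omega=\delta+\omega_0(2\delta),\qquad
K=2K_0+C_1\omega/\delta .
\]
The constant $C_1$ is fixed below. Like all constants $C$ in the next step, it
depends only on $\alpha,\beta$. Both $\omega$ and $K\delta$ tend to $0$ with
$\delta$.

Choose $\tau_0\in(3\tau_*/4,\tau_*)$ with $e(\tau_0)<\omega\delta/2$, and let $\tin$
be the first $s_i$ after $\tau_0L^2$. For large $L$, Lemma~\ref{lem:comp} and
$Z\ge-C\log L$ give
\[
R\le\omega n\ \text{ on }[\tin,\bar t],\qquad
S_n\le\omega\ \text{ on }[\tau_*L^2/2,\bar t].
\]
Since $\Delta(B+\Lambda)=2\Delta B-\Delta H$, the same lemma gives
\begin{equation}\label{eq:before}
\Delta(B+\Lambda)\le K_0\frac{\tin-s}L+o(L)\quad
\text{on }[s,\tin],\quad s\ge\tau_*L^2/2 .
\end{equation}
The error is $o(R(\tin))$, because $e(\tau_0)>0$.

\emph{Propagation of \eqref{eq:P}.} Let $\tend\le\bar t$ be the largest time such
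that \eqref{eq:P} holds for all $t\in[\tin,\tend]$ and $s\in[\tau_*L^2/2,t]$. It
exists by \eqref{eq:before}. For such $t$, use
$S_j(t)=\E S_{J(\cT)}(t-\cT)$ and Lemma~\ref{lem:exit} with $U=n^2$. We get
\begin{equation}\label{eq:Scrude}
S_j(t)\le C\omega\,\frac{j+R(t)}n+\frac{j^2}{n^2}\qquad(j\ge1),
\end{equation}
where the last term covers $j>n$.

For a cycle of energy $h$ starting in $[\tin,\tend]$, summation by parts in
\eqref{eq:Scrude} gives $q\le C\omega h/n$. Such a cycle adds at most
$C\omega\sqrt h/n$ to $B$. After $t^\flat$, $R$ is bounded and
$p_1\le C\omega/n$. Therefore
\begin{equation}\label{eq:Bwin}
\Delta B\le C\omega\,\frac{t-s+R(s)}{n\sqrt{R(s)}}
\end{equation}
on every $[s,t]\subset[\tin,\tend]$ on which $R(s)/2\le R\le2R(s)$.

Consider the window which starts at $s\in[\tin,\tend]$ and ends at the earliest of
three times: $s+R(s)^2$, $\tend$, and the time at which
$\Delta(B+\Lambda)=R(s)/2$. Throughout it, $|\Delta D|\le CR(s)$ and
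$\Delta A\le CR(s)^2$. Thus $\E\zeta^3\le CR(s)^3$. From \eqref{eq:loc},
\eqref{eq:Scrude}, \eqref{eq:Bwin} and $R\le\omega n$ we obtain
\begin{equation}\label{eq:window}
\Delta(B+\Lambda)\le C_2\,\omega R(s)^2/n\le C_2\,\omega^2R(s).
\end{equation}
For small $\delta$ this is at most $R(s)/10$, so the third time is not reached. Fix
$C_1=4C_2$ and then $\delta$.

Cover $[s,t]\subset[\tin,\tend]$ by consecutive windows. The last one may be
incomplete, and contributes at most $R(t)/5$. Hence
\[
\Delta(B+\Lambda)\le\frac{R(t)}5+\frac{K(t-s)}{2L}.
\]
In particular $R(\tin)\le2R(t)+K(t-\tin)/L$. If $s<\tin$, we add
\eqref{eq:before} and absorb its error by means of this bound. Thus \eqref{eq:P}
holds with $R(t)/2$ in place of $R(t)$, and continuity forces $\tend=\bar t$.
Statement i) now follows from \eqref{eq:Scrude}--\eqref{eq:window}.

\emph{Proof of ii).} After $\tau_*$ we have $R=o(L)$, so \eqref{eq:P} shows that
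$\cB$ is Lipschitz. By It\^o's formula, $F$ is a weak solution of
\begin{equation}\label{eq:F}
\partial_\tau F=\partial_x^2F+\cB'(\tau)\,\partial_xF,\qquad x>0 .
\end{equation}
It is positive for $x,\tau>0$, and it tends to $0$ as $x\to0$, locally uniformly in
$\tau>0$. We use two standard facts about \eqref{eq:F} with bounded $\cB'$
\cite{Lie}. A solution which vanishes continuously at $x=0$ is locally in
$W^{2,1}_r$ up to the boundary for every $r<\infty$, so $\partial_xF$ is continuous
there. If it is positive inside, then $\partial_xF(\tau,0)>0$ by Hopf's lemma. The
value $\rho(\tau_*)$ is read from the law of $|Y_0+\cM(\tau_*)|$.

\emph{Proof of iii).} Apply Lemma~\ref{lem:exit} with $n=\lfloor\eta L\rfloor$ and
$U=\eta^{3/2}L^2$, where $\eta$ is small. For $s\in[t-U,t]$ we have
$|Z(s)|\le C\sqrt\eta\,n$ by \eqref{eq:P}. Lemma~\ref{lem:comp} and ii) give,
uniformly in such $s$ and for large $L$,
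\[
|LS_n(s)/n-\rho(t/L^2)|\le\eta',
\]
where $\eta'\to0$ with $\eta$. Using $S_j(t)=\E S_{J(\cT)}(t-\cT)$ once more, we
find
\[
|LS_j(t)-\rho(t/L^2)j|\le C(\eta'+\sqrt\eta)j+CR(t),\qquad j\le n,
\]
with $C$ independent of $\eta$.
\end{proof}

We can now compute the loss of energy in three ranges.

\begin{lemma}\label{lem:loss}
Let $[s,t]\subset[\tin,\bar t]$ depend on $L$, with $s/L^2\to\tau$, and put
$h=H(s)$. In each of the following cases, $H/h\to1$ uniformly on $[s,t]$.
\begin{itemize}
\item[a)] If $h\to\infty$, $h=o(L)$ and $t-s=h^{3/2}L^{1/2}$, then
\[
L\,\Delta H/\Delta t\to-\rho(\tau).
\]
\item[b)] If $h\to h_\infty\in(0,\infty)$ and $t-s=P(h)$, then
\[
L\,\Delta H/\Delta t\to-\rho(\tau)G(h_\infty).
\]
\item[c)] Suppose $h\to0$, $h\ge L^{-\nu}$ for a fixed $\nu<1$, and $t-s=P_0$. Then
$\tilde H=H+\beta p_1\log W$ satisfies $\tilde H/H\to1$ and
\[
L\,\Delta\log\tilde H/\Delta t\to-\rho(\tau)\gamma .
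\]
\end{itemize}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:almost} and Lemma~\ref{lem:bdry} i).
Since $h=o(L)$, we have $\tau\ge\tau_*>\tau_0$. So Lemma~\ref{lem:bdry} also applies
during a time $cL^2$ before $s$.

a) Put $r=\sqrt{t-s}$, so that $h\ll r\ll L$. On subintervals of $[s,t]$ we have
$\Delta D=O(h)$ and $\Delta A=2\Delta t+O(h)$. Hence $\zeta/r$ converges in law to
$\sup_{[0,1]}\cM$, with bounded fourth moments, and $\E\zeta^2\sim2r^2$. In
\eqref{eq:loc}, use Lemma~\ref{lem:bdry} iii) if $\zeta\le\sqrt{rL}$ and
Lemma~\ref{lem:bdry} i) otherwise. This gives $L\Delta\Lambda\sim\rho(\tau)r^2$.
On the other hand, $L\Delta B\le C(r^2+h)/\sqrt h=o(r^2)$.

b) Here $p_1=O(1/L)$ on $[s-u,t]$ for every fixed $u$. Along a further subsequence,
$(V,W)(s+\cdot)$ converges locally uniformly on $(-\infty,P(h_\infty))$ to a
Lotka--Volterra solution of energy $h_\infty$. For each $j$, the functions
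$LS_j(s+\cdot)$ and their derivatives are locally bounded. By
Lemma~\ref{lem:bdry} iii), any limit solves \eqref{eq:lin} and stays within a
constant of $\rho(\tau)j$. It equals $\rho(\tau)u_j$ by Lemma~\ref{lem:G}. It
remains to integrate $H'=(1-V)p_1$. The same argument shows that
$Lp_1(s+\cdot)\to\rho(\tau)$ when $h\to0$.

c) On $[s-L,t]$, $H$ is bounded and $p_1\le C/L$. There we have
$|V-1|+|W-1|\le C\sqrt H$, so $\sqrt H$ is Lipschitz with constant $C/L$. Hence
$\tilde H=H+O(\sqrt H/L)$. Moreover
\begin{equation}\label{eq:tildeH}
\tilde H'=\beta p_1'\log W .
\end{equation}
We therefore need $p_1'$ up to $o(\sqrt h/L)$.

Set $p_0=Vp_1/W$. Then $p$ solves \eqref{eq:lin}, and so does $d_j=p_{j+1}-p_j$. We
have $d_0=p_1(W-V)/W$ and $p_1'=Vd_1-Wd_0$. For $t'\in[s,t]$, the backward walk from
$(t',1)$ gives
\begin{equation}\label{eq:d1}
d_1(t')=\E[d_0(t'-\vartheta);\vartheta\le L]+\E[d_{J(L)}(t'-L);\vartheta>L].
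\end{equation}
Lemma~\ref{lem:exit} with $n=\lfloor\sqrt u\rfloor$ and $U=n^2$ shows that
$\PP(\vartheta>u)\le Cu^{-1/2}$ for $u\le L$. The number of upward jumps during
$[L/2,L]$ is Poisson with mean at least $cL$. Therefore
$\PP(J(L)=j,\vartheta>L)\le C/L$ for every $j$. With
$m=\lfloor\sqrt L\log L\rfloor$ we have
\[
\sum_{1\le j\le m}|d_j|\le2S_{m+1}\le Cm/L,\qquad \PP(J(L)>m)\le L^{-2},
\]
the latter by the exponential Chebyshev inequality. So the last term in
\eqref{eq:d1} is $O(L^{-3/2}\log L)=o(\sqrt h/L)$. Also
$|d_0(t'-u)|\le C(\sqrt h+u/L)/L$, which gives, for fixed $u\ge1$,
\[
\E\big[|d_0(t'-\vartheta)|;\,u<\vartheta\le L\big]
\le\frac CL\big(\sqrt h\,u^{-1/2}+L^{-1/2}\big).
\]
Thus only bounded values of $\vartheta$ matter in \eqref{eq:d1}.

Shift time by $s$. Since $p_1=o(\sqrt h)$, the pair $(V-1,W-1)/\sqrt h$ converges
along a subsequence, locally uniformly, to a solution of
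\begin{equation}\label{eq:harm}
\alpha V_1'=-W_1,\qquad\beta W_1'=V_1,\qquad\alpha V_1^2+\beta W_1^2=2 .
\end{equation}
Put $Z_1=-\alpha V_1-\beta W_1$, so that $Z_1'=W_1-V_1$, and
\begin{equation}\label{eq:chi}
\chi(t')=\E Z_1(t'-\vartheta)-Z_1(t'),
\end{equation}
where the walk now starts at $1$ and has both rates equal to $1$. We have
$Ld_0/\sqrt h\to\rho(\tau)Z_1'$, and hence $Lp_1'/\sqrt h\to\rho(\tau)\chi'$
boundedly. By \eqref{eq:tildeH},
\[
\frac{L\,\Delta\tilde H}{hP_0}\to\rho(\tau)\beta\langle W_1\chi'\rangle
=-\rho(\tau)\langle V_1\chi\rangle .
\]
The last mean equals $\gamma$, as computed in Appendix~\ref{app:G}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
Lemma~\ref{lem:loss} concerns arbitrary sequences, so b) is uniform for $h$ in
compact subsets of $(0,\infty)$. Suppose $\bar t<TL^2$. Then $H$ crosses
$[H_*,2H_*]$ upwards during $[t^\flat,\bar t]$, and $t^\flat>\tin$. Cut this
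crossing into consecutive intervals of type b). Since $\rho>0$ and $G>0$, the energy
decreases over each of them when $L$ is large. Over the remaining incomplete
interval it changes by $O(1/L)$. This is a contradiction, so $\bar t=TL^2$ and
$\bar\tau=T$.

An admissible drift thus exists on $[0,T]$ for every $T$. It is unique by
Lemma~\ref{lem:limit}, so the limits in Lemma~\ref{lem:comp} hold without
extraction. The equation and the boundary condition in \eqref{eq:pde} express
\eqref{eq:F} and $F(\tau,0)=0$. Integration of \eqref{eq:F} in $x$ gives
$(\E Y)'=\rho-\cB'$. After $\tau_*$ the mean is constant, so $\cB'=\rho$. The last
assertion is contained in Lemma~\ref{lem:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:osc}]
Fix a small $\eta>0$ and $\nu\in(|\theta|,1)$. Arguing by contradiction in
Lemma~\ref{lem:loss}, we find $K_1\ge4H_*+\eta^{-2}$ and $\delta_1,h_1\in(0,\eta)$
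with the following property. For large $L$, statements a) and c) hold with errors at
most $\eta$, and with $\tau=s/L^2$, in the respective ranges
\[
K_1\le h\le\delta_1L,\qquad L^{-\nu}\le h\le h_1 .
\]
We may decrease $\delta_1$ and $h_1$ at will.

\emph{Large energies.} Let $t'$ be the first time at which $H=\delta_1L$. Then
$t'/L^2$ converges to a limit which tends to $\tau_*$ as $\delta_1\to0$. Starting
from $t'$, use consecutive intervals of type a) until the first endpoint $t''$ with
$H(t'')<K_1$. This takes a time at most $C\delta_1L^2$. Intervals of type b) then
bring $H$ down to $1$ within a time $C_\eta L$. As $\eta$ is arbitrary,
$t_\theta/L^2\to\tau_*$ for $\theta\ge0$. By decreasing $\delta_1$ we also arrange
that $|\rho(t/L^2)-\rho_*|\le\eta$ on $[t',t_0]$.

By Lemma~\ref{lem:cycle}, $N(t')\le C_\eta L$, and each cycle in $[t',t'']$
satisfies $\int\mathrm dt/H=1+O(\eta)$. Each interval of type a) satisfies
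\[
\int\frac{\mathrm dt}H=-(1+O(\eta))\,\frac L{\rho_*}\,\Delta\log H .
\]
Hence, for $t\in[t',t'']$,
\[
N(t)=(1+O(\eta))\,\frac L{\rho_*}\log\frac L{H(t)}+O_\eta(L).
\]
On $[t'',t_0]$ we have $1\le H\le2K_1$. Between two oscillation times, $V$ must then
go from above $1+c$ to below $1$ at bounded speed. So this interval contains
$O_\eta(L)$ oscillation times. This proves i).

\emph{Energies of order one.} We have $t_0>t^\flat$, so $H\le2H_*$ on $[t_0,TL^2]$.
By Lemma~\ref{lem:bdry} i), the functions $\sigma\mapsto H(t_0+\sigma L)$ are
locally bounded and locally equi-Lipschitz. By Lemma~\ref{lem:loss} b), any limit
solves $\mathfrak h'=-\rho_*G(\mathfrak h)$ wherever it is positive, and
$\mathfrak h(0)=1$. By Lemma~\ref{lem:G} and separation of variables, this problem
has a unique solution. It is defined and positive on $\R$, and tends to $0$ at
$+\infty$. This proves ii).

\emph{Small energies.} Let $\theta<0$. By ii), $H(t_0+\sigma L)\le h_1/2$ for some
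fixed $\sigma$, and $[t_0,t_0+\sigma L]$ contains $O_\eta(L)$ oscillation times.
From then on, use consecutive intervals of type c). Over each of them,
$\log\tilde H$ decreases at the mean rate $(\gamma\rho_*+O(\eta))/L$, until $H$
reaches $L^\theta$. This gives the asymptotics of $t_\theta-t_0$. By
\eqref{eq:harm}, consecutive oscillation times in this range are $P_0+O(\eta)$ apart
if $h_1$ is small, which gives the asymptotics of $N(t_\theta)$. Finally, c) and
$\rho>0$ prevent $H$ from crossing $[L^\theta,2L^\theta]$ upwards before $TL^2$.
\end{proof}

\section{Discussion on the time scales}\label{sec:disc}

\subsection{Explicit values}

Take $a=b=k=1$ and an initial size distribution $p(0)$ independent of $\ep$. Then
$Y_0=0$ and
\[
\tau_*=\frac\pi4,\qquad e(\tau)=\Big(1-2\sqrt{\tau/\pi}\Big)_+,\qquad
f(\tau_*,x)=\frac2\pi\exp\Big(-\frac{x^2}\pi\Big),\qquad\gamma\approx0.925 .
\]
The original time is $t/\ep$. The energy vanishes linearly at the original time
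$\pi/(4\ep^3)$. The period is proportional to the energy as long as $E\gg\ep$, so
the cycles accumulate there, and this produces the logarithm in their number. Once
$E\ll\ep$, the period is close to $2\pi/\ep$, and $E$ decays exponentially at the
rate $2\gamma\ep^2/\pi$.

The half-Gaussian shape appears well before this time. If $L\ll t\ll L^2$, then
$H\sim L$, $B\le CtL^{-3/2}$ and $A(s)=2s+O(L)$ on $[0,t]$. The first error in
\eqref{eq:hatY}, restricted to $[0,t]$, is $O((tL)^{1/4})=o(\sqrt t)$. The proof of
Lemma~\ref{lem:comp} therefore shows that $(X(t)-Z(t))/\sqrt t$ converges in law to
$|\cM(1)|$.

\subsection{Scope of the results}

The shift by $Z$ in Theorem~\ref{th:limit} is needed before $\tau_*$, since $Z/L$
sweeps the interval $[0,e(\tau)]$ in every cycle. After $\tau_*$ it can be dropped.
We let $\ep\to0$ first and $\tau\to\infty$ afterwards, and make no claim about
$t\to\infty$ at fixed $\ep$. We also leave size-dependent rates open: they destroy
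the identities \eqref{eq:incr} on which the moving frame is based.

\appendix
\section{Appendix}

\subsection{One large cycle}\label{app:cycle}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
We argue on the largest interval starting at $s$ on which $t\le s^+$, $t-s\le2h$ and
$\Delta B\le1$, with $s^+=\infty$ allowed. We show that, for large $h$, it ends at
$s^+$.

On this interval $H\le h+1$ and $\Delta A\le Ch$. Since $Z(s)\le0$, we have
$D(t)-D(s)\ge Z(t)-1\ge-C\log h$. So $\Delta\Lambda\le\E\zeta\le C\sqrt h$, and
$H=h+O(\sqrt h)$. Let $\kappa=h^{-1/2}$. From $X(t)\ge X(s)+\Delta\xi$ we get
\begin{equation}\label{eq:p1}
p_1(t)\le\E\exp\big(-\kappa(X(t)-1)\big)
\le q\exp(-\kappa\Delta D+\kappa^2\Delta A)\le Cq\exp(-\kappa Z(t)).
\end{equation}

Consider the region $\cF=\{V+W>3\}$. The identity
\[
Z=|\Theta|-2\max\{\alpha\log V,\beta\log W\}
\]
gives $|\Theta|-C\log h\le Z\le|\Theta|$ in $\cF$. By \eqref{eq:size}, we have there
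$|\Theta|\le h+C\sqrt h$ and
\[
\Theta'\ge V+W-2\ge\max\big\{1,\ c(h-C\sqrt h-|\Theta|)\big\}.
\]
Take $\Theta$ as the variable of integration. A sojourn in $\cF$ then lasts at most
$C\sqrt h$ and, by \eqref{eq:p1}, adds at most $Cq/\sqrt h$ to $B$.

Outside $\cF$ we have $Z=h+O(\sqrt h)$. Hence $p_1\le Cq\exp(-\sqrt h/2)$ and
$\min\{V,W\}\le\exp(-ch)$. The sign of $(V+W)'$ shows that $(V,W)$ can leave $\cF$
only near $(0,3)$, and can enter it only near $(3,0)$.

The trajectory starts in $\cF$ and leaves it at a time $t'\le s+C\sqrt h$, with
$\alpha\log V(t')=-h+O(\sqrt h)$. On $(s,t']$ we have $W>1$, because $W'>0$ at
points of $\cF$ where $W=1$. After $t'$, and as long as $V\le1/2$, we have
$\beta W'\le-W/2$ and so
\[
\alpha\log V(t)=\alpha\log V(t')+t-t'+O(1).
\]
Thus $V$ reaches $1/2$ at time $t'+h+O(\sqrt h)$. From then on $W\le\exp(-ch)$ and
$\alpha V'\ge V/2$, until the trajectory re-enters $\cF$ a bounded time later. Before
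it can leave again, $W$ reaches $1$ with $V>2$. This is the time $s^+$.

Altogether $s^+-s=h+O(\sqrt h)$ and $\Delta B\le Cq/\sqrt h$. For large $h$, neither
of the two other stopping conditions is met before $s^+$.
\end{proof}

\subsection{The limit problem}\label{app:limit}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
We use Tanaka's monotonicity argument \cite{Tan}. Let $\cB,\tilde\cB$ be admissible,
and build $Y,\tilde Y$ from the same $Y_0$ and $\cM$. Since
$(Y-\tilde Y)\ud(\ell-\tilde\ell)\le0$,
\begin{equation}\label{eq:contr}
\mathrm d\,\E(Y-\tilde Y)^2\le2(e-\tilde e)\ud(\cB-\tilde\cB)
=-2e\ud\tilde\cB-2\tilde e\ud\cB\le0 .
\end{equation}
So $Y=\tilde Y$ and $\ell-\cB=\tilde\ell-\tilde\cB$. Integrating $Y$ against both
sides gives $\E Y\ud\cB=\E Y\ud\tilde\cB$, that is, $\cB=\tilde\cB$.

Now suppose $\E Y=1$ on $[\tau_*,\infty)$, and put $g(\tau)=\cB(\tau)-\tau$. By
It\^o's formula, $2g+\E Y^2$ is constant on this interval. The reflected motion with
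drift $\tilde\cB(\tau)=\tau$ has the stationary law $\exp(-x)\ud x$, of mean $1$.
Comparing $Y$ with it as in \eqref{eq:contr}, we see that $\E Y^2$ and $g$ are
bounded.

By time reversal, $Y(\tau)$ has the law of
\[
Y^\tau=\max\Big\{Y_0+\cM(\tau)-\cB(\tau),\
\sup_{u\le\tau}\big(\cM(u)-u+g(\tau-u)-g(\tau)\big)\Big\}.
\]
The variable $Y^\infty=\sup_{u\ge0}(\cM(u)-u)$ has law $\exp(-x)\ud x$, and
$0\le Y^\tau\le Y_0+Y^\infty+C$. If $\tau_n\to\infty$ and $g(\tau_n)\to\limsup g$,
then $\limsup Y^{\tau_n}\le Y^\infty$ almost surely. If instead
$g(\tau_n)\to\liminf g$, then $\liminf Y^{\tau_n}\ge Y^\infty$. All these variables
have mean $1$, so in both cases $Y^{\tau_n}\to Y^\infty$ in $L^1$, and in $L^2$ by
domination. Hence $\E Y(\tau_n)^2\to2$ in both cases, and $\limsup g=\liminf g$.
Thus $g$ converges, and $Y^\tau\to Y^\infty$.
\end{proof}

\subsection{The periodic boundary layer}\label{app:G}

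\begin{proof}[Proof of Lemma~\ref{lem:G}]
\emph{Construction.} Here $W-V=Z'$ with $Z$ periodic, and
$\langle V\rangle=\langle W\rangle=1$. The increments of the backward walk over
successive periods are independent, identically distributed and centred. So
$\vartheta<\infty$ almost surely, and a bounded solution of \eqref{eq:lin} on a
half-line $(-\infty,t]$ is determined by its values at $j=0$. Since $j-Z(t)$ solves
\eqref{eq:lin}, the required solution is unique and equals
\[
u_j(t)=j-Z(t)+g_j(t),\qquad g_j(t)=\E Z(t-\vartheta),
\]
the walk starting from $(t,j)$. It is periodic, and $|u_1|\le C(1+h)$, which gives
the upper bound on $G$. Continuity of $G$ follows from uniqueness and the
Arzel\`a--Ascoli theorem.

\emph{Small amplitudes.} We have $G=\langle(V-1)(g_1-Z)\rangle$. As $h\to0$, the
functions $g_j/\sqrt h$ are uniformly bounded. The same compactness argument gives
$G(h)/h\to\langle V_1\chi\rangle$, with the notation of \eqref{eq:harm} and
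\eqref{eq:chi}. Let $\Omega=(\alpha\beta)^{-1/2}$. Up to a shift in time, $V_1$ and
$Z_1$ are the real parts of
\[
\sqrt{2/\alpha}\,\exp(\mathrm i\Omega t)\qquad\text{and}\qquad
-\sqrt{2/\alpha}\,(\alpha-\mathrm i/\Omega)\exp(\mathrm i\Omega t).
\]
For $V=W=1$, the function $z^j\exp(\mathrm i\Omega t)$ is a bounded solution of
\eqref{eq:lin}. Hence $\E\exp(-\mathrm i\Omega\vartheta)=z$ for the walk started at
$1$, and
\[
\langle V_1\chi\rangle
=\alpha^{-1}\operatorname{Re}\big[(1-z)(\alpha-\mathrm i/\Omega)\big]=\gamma .
\]

\emph{The increments.} Put $m_j=u_j-u_{j-1}$ for $j\ge1$, so that $m_1=u_1$. By
optional stopping, $u_j=\lim_nn\PP(J\text{ hits }n\text{ before }0)$. This is
nondecreasing in $j$, so $m_j\ge0$. The law of $J(U)-J(0)$ is within $C_hU^{-1/2}$
of its unit translate in total variation. Therefore
\[
|m_j-1|=|g_j-g_{j-1}|\le C_h\big(U^{-1/2}+\PP(\vartheta\le U)\big),
\]
the walk starting from $j-1$. Letting $j\to\infty$ and then $U\to\infty$, we get
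$m_j\to1$ uniformly in time. With $m_0=Vm_1/W$, the sequence $m$ solves
\eqref{eq:lin}. If one $m_j$ vanished at some time, its neighbours would vanish too.
So all $m_j$ are positive.

\emph{Positivity of $G$.} We combine two inequalities for the jointly convex
function $\Phi(x,y)=y\log(y/x)-y+x\ge0$. First let $\phi_j=\Phi(1,m_j)$. For
$j\ge1$,
\[
\phi_j'=W\big(\phi_{j-1}-\phi_j-\Phi(m_j,m_{j-1})\big)
+V\big(\phi_{j+1}-\phi_j-\Phi(m_j,m_{j+1})\big).
\]
Sum over $1\le j\le n$, average over a period and let $n\to\infty$. The terms at the
boundary are
\[
W\phi_0-W\Phi(m_1,m_0)-V\phi_1=(V-W)(m_1-1).
\]
We obtain
\begin{equation}\label{eq:ent1}
\langle(V-W)m_1\rangle
=\sum_{j\ge1}\big\langle V\Phi(m_j,m_{j+1})+W\Phi(m_{j+1},m_j)\big\rangle>0 .
\end{equation}
Indeed, if the sum vanished, then $m_j=1$ for all $j\ge1$. This would give
$0=m_1'=V-W$, which is impossible for $h>0$.

Next let $\psi_j=\Phi(m_{j-1},m_j)$. For $j\ge2$, joint convexity gives
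\[
\psi_j'\le W(\psi_{j-1}-\psi_j)+V(\psi_{j+1}-\psi_j).
\]
Summing and averaging as before, we get $\langle W\psi_1-V\psi_2\rangle\ge0$. Now
\[
W\psi_1=Wm_1\log\frac WV+(V-W)m_1,\qquad
V\psi_2\ge Vm_2\log\frac WV+(V-W)m_1,
\]
where the inequality is $\Phi(Wm_1/V,m_2)\ge0$. Since $m_1'=Vm_2-Wm_1$, an
integration by parts yields
\begin{equation}\label{eq:ent2}
0\le-\Big\langle m_1'\log\frac WV\Big\rangle
=\Big\langle m_1\Big(\frac{V-1}\beta+\frac{W-1}\alpha\Big)\Big\rangle .
\end{equation}
Divide \eqref{eq:ent1} by $\alpha$ and add it to \eqref{eq:ent2}. The result is
$(\alpha^{-1}+\beta^{-1})\,G(h)>0$.
\end{proof}

\end{document}
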